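\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ut}{\widetilde{U}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}

\begin{document}

\title{Hausdorff dimension of unique codings in the fat Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\be\in(1,2]$ let $\Ut_\be$ be the intrinsic univoque set of the fat Sierpinski gasket, that is, the set of points whose orbit never enters the overlap region. Kong and Li found the critical base $\be_c\approx1.55356$ above which $\Ut_\be$ has positive Hausdorff dimension. We prove that $\dim_H\Ut_\be=h(\be)/\log\be$ for every $\be$, where $h$ is a topological entropy, and that $h$ is continuous. The function $h$ changes its nature at the golden ratio $\ph$. On $[\be_c,\ph]$ it is a devil's staircase, as in the theory of unique beta expansions. On $[\ph,2]$ it has no plateau: it is strictly increasing, although its derivative vanishes almost everywhere. In particular, the dimension is monotone on no subinterval of $[\ph,2]$.
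\end{abstract}

\maketitle

\section{Introduction}

Take the digits $d_1=(1,0)$, $d_2=(0,1)$, $d_3=(0,0)$ and a base $\be\in(1,2]$. The \emph{fat Sierpinski gasket} $S_\be$ is the attractor of the maps $f_i(P)=(P+d_i)/\be$, $i=1,2,3$. It is the image of $\{1,2,3\}^{\mathbb N}$ under
\[
\Pi_\be(x)=\sum_{n=1}^\f\frac{d_{x_n}}{\be^n},
\]
and $x$ is called a \emph{coding} of $\Pi_\be(x)$. The convex hull of $S_\be$ is a triangle $\Delta_\be$. Its three images meet in the \emph{overlap region}
\[
O_\be=\bigcup_{i\ne j}f_i(\Delta_\be)\cap f_j(\Delta_\be).
\]
Writing $\si$ for the left shift, we define the \emph{intrinsic univoque set} by
\[
\Ut_\be=\{\Pi_\be(x):\Pi_\be(\si^nx)\notin O_\be\text{ for all }n\ge0\}.
\]
Each of its points has only one coding. When $S_\be\ne\Delta_\be$ there may be other points with only one coding, and we do not study those here.

On the line, the corresponding set consists of the numbers with a unique $\be$-expansion. Glendinning and Sidorov \cite{GS} showed that its dimension becomes positive at the Komornik--Loreti constant. Kong and Li \cite{KL15} covered almost all larger bases by intervals on which a fixed subshift of finite type determines the dimension. It was then proved that the underlying entropy is a devil's staircase: it is continuous, non-decreasing, non-constant, and locally constant almost everywhere \cite{KKL,AK}. Its plateaus are described in \cite{ABK}.

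Less is known in the plane. Broomhead, Montaldi and Sidorov \cite{BMS} computed the dimension of the set of uniqueness when $\be$ is a multinacci number. Sidorov \cite{Sid} and Kong and Li \cite{KL20} found two critical bases $\be_G\approx1.46557$ and $\be_c\approx1.55356$ with the following properties:
\begin{itemize}
\item for $\be\le\be_G$ the set $\Ut_\be$ consists of the three vertices of $\Delta_\be$;
\item for $\be_G<\be<\be_c$ it is countably infinite;
\item for $\be=\be_c$ it is uncountable and has dimension zero;
\item for $\be>\be_c$ it has positive dimension.
\end{itemize}
The dimension above $\be_c$ was left open in \cite{KL20}, and with it the question whether the entropy is again a devil's staircase. To our knowledge, even continuity has not been established.

We settle this problem. Theorem \ref{th:A} gives the dimension of $\Ut_\be$ for every $\be$ in terms of an entropy $h(\be)$, and shows that $h$ is continuous. By Theorem \ref{th:B}, $h$ is a devil's staircase up to the golden ratio $\ph=(1+\sqrt5)/2$. By Theorem \ref{th:C}, the one-dimensional picture fails on all of $[\ph,2]$, where $h$ is a strictly increasing singular function.

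The starting point is the idea of \cite{KL15}: if a prefix of the expansion of $1$ cannot occur in unique expansions, then the symbolic dynamics freezes on an interval of bases. We show that in the gasket this happens for almost every $\be<\ph$. Above $\ph$ every prefix does occur, and we measure how often. The main new difficulty is that one coordinate can follow the expansion of $1$ while the other two still produce entropy. This has no counterpart on the line, and it could in principle make $h$ jump.

We also borrow the lexicographic description of $\Ut_\be$ from \cite{KL20}. Lemma \ref{lem:dich} adapts the Markov diagram method of Hofbauer \cite{Hof} and Buzzi \cite{Buz}, and Lemma \ref{lem:count} is a counting argument in the style of Bowen \cite{Bow} and of Climenhaga and Thompson \cite{CT}.

\begin{example}\label{ex:table}
The following bases will serve as landmarks. Each is defined by its quasi-greedy expansion $\de(\be)$ of $1$, which is recalled in Section \ref{sec:main}. The last two columns come from Theorem \ref{th:A}, Lemma \ref{lem:values} and Theorem \ref{th:ren}.
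\[
\begin{array}{l|l|l|l}
\be&\de(\be)&e^{h(\be)}&\dim_H\Ut_\be\\ \hline
\be_1\approx1.559&101(001)^\f&2^{1/3}&\approx0.520\\
\be_2\approx1.570&(10100)^\f&\ph&\approx1.067\\
\ph\approx1.618&(10)^\f&2&\approx1.440\\
\be_3\approx1.755&(1100)^\f&\approx2.481&\approx1.616\\
\be_4\approx1.789&(110100)^\f&\approx2.611&\approx1.651\\
\be_5\approx1.839&(110)^\f&1+\sqrt3&\approx1.649\\
2&1^\f&3&\approx1.585
\end{array}
\]
\end{example}

Section \ref{sec:main} fixes the notation and states the results, and Section \ref{sec:prop} develops the symbolic description of $\Ut_\be$. The three theorems are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section \ref{sec:ex} gives explicit formulae on some intervals of bases.

\section{Preliminaries and main results}\label{sec:main}

Sequences, and words of equal length, are compared in the lexicographic order $\prec$. We write $z|_n$ for the first $n$ letters of $z$. For $z\in\{0,1\}^{\mathbb N}$ put $\pi_\be(z)=\sum_{n\ge1}z_n\be^{-n}$, and let $\overline z$ be obtained from $z$ by exchanging $0$ and $1$.

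The \emph{quasi-greedy expansion} $\de=\de(\be)=\de_1\de_2\cdots$ of $1$ is defined recursively: $\de_n$ is the largest digit in $\{0,1\}$ with $\sum_{i\le n}\de_i\be^{-i}<1$. The map $\be\mapsto\de(\be)$ is a strictly increasing bijection from $(1,2]$ onto the sequences that contain infinitely many ones and satisfy $\si^n\de\preceq\de$ for all $n$ (see \cite{Par,BK}). In particular $\de_1=1$. The \emph{$\be$-shift} is
\[
\Sigma_\be=\{z\in\{0,1\}^{\mathbb N}:\si^nz\preceq\de(\be)\text{ for all }n\ge0\}.
\]

We call the letters $1,2,3$ \emph{colours}. The \emph{$i$-th track} $x^{(i)}$ of a word or sequence of colours has a $1$ where $x$ has the colour $i$, and a $0$ elsewhere. Define the subshift
\[
X_\be=\{x\in\{1,2,3\}^{\mathbb N}:x^{(1)},x^{(2)},x^{(3)}\in\Sigma_\be\}.
\]
Let $h(\be)$ be its topological entropy, with the convention that the empty set has entropy $0$. Since $X_\be$ increases with $\be$, the function $h$ is non-decreasing.

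\begin{theorem}\label{th:A}
The function $h$ is continuous on $(1,2]$, and for every $\be\in(1,2]$ we have
\[
\dim_H\Ut_\be=\dim_B\Ut_\be=\frac{h(\be)}{\log\be}.
\]
\end{theorem}

The following words take the place of the admissible blocks of \cite{KL15}.

\begin{definition}
A prefix $t=t_1\cdots t_p$ of some $\de(\be)$ is a \emph{blocking word} if, for some $k\ge1$, it begins with $(10)^k0$ and contains $0^{2k+1}$. Its \emph{blocking interval} is $I_t=\{\be:\de(\be)|_p=t\}$. We let $Z_t$ be the subshift of finite type formed by all $x\in\{1,2,3\}^{\mathbb N}$ such that every block of length $p$ in every track of $x$ is $\prec t$.
\end{definition}

\begin{theorem}\label{th:B}
The interiors of the blocking intervals cover almost all of $(1,\ph)$. For $\be\in I_t$ we have $X_\be=Z_t$, and so
\[
\dim_H\Ut_\be=\frac{h_{\rm top}(Z_t)}{\log\be}.
\]
On $[\be_c,\ph]$ the function $h$ is a devil's staircase which rises from $0$ to $\log2$.
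\end{theorem}

\begin{theorem}\label{th:C}
On $[\ph,2]$ the function $h$ is strictly increasing, and $h'(\be)=0$ for Lebesgue almost every $\be$.
\end{theorem}

Thus $\ph$ is exactly the base at which the plateaus stop.

\begin{corollary}\label{cor:D}
The function $\be\mapsto\dim_H\Ut_\be$ is continuous and has a negative derivative at almost every $\be\in(\be_c,2)$. It is monotone on no subinterval of $[\ph,2]$.
\end{corollary}

\section{Properties of unique codings}\label{sec:prop}

We begin with some standard facts, in which $\de=\de(\be)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $z\in\Sigma_\be$, then $\pi_\be(z)\le1$.
\item[(ii)] If $z\succ\de$, then $\pi_\be(z)\ge1$, and equality forces $z$ to end in $0^\f$.
\item[(iii)] If $\be'<\be$ and $\sum_{i\le n}\de_i(\be')^{-i}<1$, then $\de(\be')|_n=\de|_n$. For fixed $n$, this holds for all $\be'<\be$ close enough to $\be$.
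\item[(iv)] Suppose that $\si^nz\preceq\de$ whenever $z_n=0$. Then $\si^nz\in\Sigma_\be$ whenever $z_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite{Par}. In (ii), $z$ begins with $\de_1\cdots\de_{m-1}1$ for some $m$ with $\de_m=0$. By the definition of $\de_m$, this prefix alone has value at least $1$. In (iii), a first difference at a place $m\le n$ would have $\de_m(\be')=0$ and $\de_m=1$. This would give $\sum_{i\le m}\de_i(\be')^{-i}\ge1$. For (iv), use induction: if $\si^mz\preceq\de$ and $z_{m+1}=1$, then $\si^{m+1}z\preceq\si\de\preceq\de$.
\end{proof}

The next proposition compares $\Ut_\be$ with the subshifts $X_{\be'}$ (cf.\ \cite{KL20}). Put $h(\be-)=\sup_{\be'<\be}h(\be')$.

\begin{proposition}\label{prop:sandwich}
For every $\be\in(1,2]$,
\[
\frac{h(\be-)}{\log\be}\le\dim_H\Ut_\be\le\overline{\dim}_B\Ut_\be\le\frac{h(\be)}{\log\be}.
\]
\end{proposition}

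\begin{proof}
Give a point $P=(P_1,P_2)$ the third coordinate $P_3=1/(\be-1)-P_1-P_2$. The $i$-th coordinate of $\Pi_\be(x)$ is then $\pi_\be(x^{(i)})$, and $f_i(\Delta_\be)=\{P\in\Delta_\be:P_i\ge1/\be\}$. So the orbit of $x$ avoids $O_\be$ if and only if
\begin{equation}\label{eq:avoid}
\pi_\be(\si^nx^{(i)})<1\quad\text{whenever }x_n\ne i.
\end{equation}

Suppose that $x$ satisfies \eqref{eq:avoid} and $x_1=\dots=x_m\ne x_{m+1}$. Each track has a zero among its first $m+1$ digits, so $\si^{m+1}x\in X_\be$ by Lemma \ref{lem:basic}(ii) and (iv). Hence the sequences satisfying \eqref{eq:avoid} have at most $e^{n(h(\be)+o(1))}$ prefixes of length $n$. This proves the upper bound.

Now let $\be'<\be$. For $z\in\Sigma_{\be'}$ we have $\pi_\be(z)\le(\be'/\be)\pi_{\be'}(z)\le\be'/\be$. Therefore $\Pi_\be(X_{\be'})\subseteq\Ut_\be$. Moreover, if $x,y\in X_{\be'}$ first differ at place $n$ and $x_n=i$, then
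\[
\pi_\be(x^{(i)})-\pi_\be(y^{(i)})\ge\be^{-n}(1-\be'/\be).
\]
Thus $\Pi_\be$ is bi-Lipschitz on $X_{\be'}$ for the metric which gives such a pair the distance $\be^{-n}$. In this metric $X_{\be'}$ has Hausdorff dimension $h(\be')/\log\be$, by Furstenberg's formula for subshifts \cite{Fur}.
\end{proof}

A binary word is a word of $\Sigma_\be$ if and only if each of its suffixes is $\preceq$ the prefix of $\de$ of the same length. We say that $k\ge0$ is a \emph{match} of a word $z$ if $z$ ends with $\de|_k$. The largest match is the \emph{depth} of $z$.

\begin{lemma}\label{lem:depth}
If $j<k$ are matches of the same word, then $\de_{k+1}\le\de_{j+1}$. If $z$ is a word of $\Sigma_\be$ of depth $k$, then $za$ is a word of $\Sigma_\be$ if and only if $a\le\de_{k+1}$. Its depth is $k+1$ if $a=\de_{k+1}$, and $0$ if $a<\de_{k+1}$.
\end{lemma}

\begin{proof}
The sequence $\si^{k-j}\de\preceq\de$ begins with $\de_1\cdots\de_j\de_{k+1}$, which gives the first claim. The word $za$ is allowed exactly when $a\le\de_{j+1}$ for every match $j$ of $z$. Its positive matches are the numbers $j+1$ for which equality holds. The other claims follow.
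\end{proof}

A word of colours is \emph{legal} (for $\be$) if its three tracks are words of $\Sigma_\be$. Let $L_n(\be)$ be the set of legal words of length $n$. Subwords of legal words are legal, and $\#L_n(\be)\ge e^{nh(\be)}$ if $X_\be\ne\emptyset$. For a binary word $w$, let $N(w)=N_\be(w)$ be the number of legal words whose first track is $w$. Then
\begin{equation}\label{eq:sub}
N(w)\le2^{|w|},\qquad N(ww')\le N(w)N(w').
\end{equation}

The \emph{state} of a legal word is the triple $(k_1,k_2,k_3)$ of the depths of its tracks. By Lemma \ref{lem:depth}, the colour $i$ can be appended if and only if $\de_{k_i+1}=1$. The new state depends only on the old state and on $i$.

\begin{lemma}\label{lem:avoid}
Let $\be'<\be$ and $\de(\be')|_n=\de(\be)|_n=w$. If a word is legal for $\be$ and none of its tracks contains $w$, then it is legal for $\be'$.
\end{lemma}

\begin{proof}
A suffix of a track of length less than $n$ is $\preceq$ the corresponding prefix of $w$. Any other suffix begins with a word $\prec w$.
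\end{proof}

\begin{lemma}\label{lem:values}
For the bases of Example \ref{ex:table} we have
\[
h(\be_1)\ge\tfrac13\log2,\quad h(\be_2)=\log\ph,\quad h(\ph)=\log2,\quad h(\be_5)=\log(1+\sqrt3),
\]
and also $e^{h(\be_3)}>2.48$ and $e^{h(\be_4)}>2.61$.
\end{lemma}

\begin{proof}
By a \emph{gap} of a track we mean the distance between two consecutive ones. In a concatenation of the blocks $123$ and $213$, the gaps of a track other than $3$ are alternately $2$ and $4$. The gaps of $\de(\be_1)$ are $2,3,3,\dots$, so all such concatenations lie in $X_{\be_1}$.

The shift $X_\ph$ is defined by $x_n\ne x_{n+1}$, and $X_{\be_5}$ by forbidding $x_n=x_{n+1}=x_{n+2}$. This gives their entropies. The shift $X_{\be_2}$ is obtained from $X_\ph$ by forbidding $x_n=x_{n+2}=x_{n+4}$. Put $\ep_n=1$ if $x_n=x_{n+2}$ and $\ep_n=0$ otherwise. A point of $X_\ph$ is freely determined by $x_1\ne x_2$ and $(\ep_n)$, and the new condition forbids $\ep_n=\ep_{n+2}=1$. So $(\ep_n)$ interleaves two golden mean sequences, and $h(\be_2)=\log\ph$.

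For $\be_4$ we may count depths modulo $6$. Up to permutations, the states of non-empty words are
\[
A=(1,0,0),\ B=(2,0,0),\ C=(1,3,0),\ D=(4,0,0),\ E=(1,5,0).
\]
The transitions, listed with multiplicity, are
\[
A\to A,A,B;\quad B\to C,C;\quad C\to A,B,D;\quad D\to E,E;\quad E\to A,B.
\]
Hence $e^{h(\be_4)}$ is the largest root of $\lambda^4(\lambda-2)=2(\lambda-1)(\lambda^2+2)$. At $\lambda=2.61$ the left side is smaller than the right side. For $\be_3$ the states $D$ and $E$ disappear, and the equation becomes $\lambda^2(\lambda-2)=2(\lambda-1)$. At $\lambda=2.48$ its left side is again the smaller one.
\end{proof}

Let $\nu_\be$ be the Parry measure, viewed as a measure on $\Sigma_\be$. We use the following known results.

\begin{theorem}[R\'enyi \cite{Ren}, Parry \cite{Par}, Schmeling \cite{Sch}]\label{th:known}
The measure $\nu_\be$ is ergodic. Its image under $\pi_\be$ has a density on $[0,1)$ that is bounded away from $0$ and $\f$. For Lebesgue almost every $\be$, the sequence $\de(\be)$ is generic for $\nu_\be$.
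\end{theorem}

\section{Proof of Theorem \ref{th:A}}\label{sec:A}

\begin{lemma}\label{lem:right}
The function $h$ is right continuous.
\end{lemma}

\begin{proof}
Let $\gamma_n\downarrow\be$. We may assume that all $X_{\gamma_n}$ are non-empty. Choose a measure of maximal entropy on each of them, and let $\mu$ be a weak limit point. Entropy is upper semicontinuous on the full shift, so the entropy $h_\mu$ is at least $\lim h(\gamma_n)$.

By Lemma \ref{lem:basic}(i), each track $z$ of a point in the support of $\mu$ satisfies $\pi_\be(\si^kz)\le1$ for all $k$. If $z\notin\Sigma_\be$, then Lemma \ref{lem:basic}(ii) shows that $z$ contains a $1$ and ends in $0^\f$. By Poincar\'e recurrence this has probability zero. Therefore $\mu(X_\be)=1$ and $h_\mu\le h(\be)$.
\end{proof}

Left continuity takes more work. From now on we extend invariant measures to two-sided sequences, which does not change their entropy.

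\begin{lemma}\label{lem:dich}
Let $\mu$ be an ergodic measure on $X_\be$. Then $h_\mu\le h(\be-)$, or there is a colour $i$ with the following two properties: the process $x^{(i)}$ has zero entropy, and almost surely $x^{(i)}$ contains every prefix of $\de(\be)$.
\end{lemma}

\begin{proof}
Let $M_i(x)$ be the set of matches of the past $\cdots x^{(i)}_{-1}x^{(i)}_0$. A positive integer $k+1$ lies in $M_i(\si x)$ if and only if $k\in M_i(x)$ and $x^{(i)}_1=\de_{k+1}$. So if $M_i(\si x)$ is infinite, then so is $M_i(x)$. By ergodicity, $M_i$ is almost surely infinite or almost surely finite.

Case I. Some $M_i$ is almost surely infinite. Then $x^{(i)}$ contains every prefix of $\de$. Also, $x_1^{(i)}=\de_{k+1}$ for infinitely many $k\in M_i(x)$. By Lemma \ref{lem:depth}, $\de_{k+1}$ is non-increasing along $M_i(x)$, so
\[
x_1^{(i)}=\min\{\de_{k+1}:k\in M_i(x)\}.
\]
The past of this track determines its next digit, and its entropy is zero.

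Case II. All $M_i$ are almost surely finite. Put $s(x)=(\max M_i(x))_{i=1}^3$. This is the state of $x_{-m}\cdots x_0$ for all large $m$, so reading $x_1\cdots x_n$ leads from $s(x)$ to $s(\si^nx)$. Fix $\ep>0$. By the Shannon--McMillan--Breiman theorem there are a state $s$, a set $E$ of positive measure and $n_0$ such that
\[
s(x)=s\quad\text{and}\quad\mu[x_1\cdots x_n]\le e^{-n(h_\mu-\ep)}\qquad(x\in E,\ n\ge n_0).
\]
For infinitely many $n$ we have $\mu(E\cap\si^{-n}E)\ge\mu(E)^2/2$. So for some large $n$, at least $e^{n(h_\mu-2\ep)}$ words of length $n$ lead from $s$ to $s$.

These words can be concatenated freely, and the depths stay bounded along the concatenations. Hence some prefix of $\de$ occurs in none of their tracks. By Lemmas \ref{lem:basic}(iii) and \ref{lem:avoid}, all the concatenations lie in one $X_{\be'}$ with $\be'<\be$. Thus $h(\be-)\ge h_\mu-2\ep$.
\end{proof}

We must now bound the entropy that two colours can produce when the third is prescribed.

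\begin{lemma}\label{lem:fill}
Let $w$ be a binary word of length $n$. If $\be\le\ph$, then $N_\be(w)\le4\cdot2^{n/2}$. If $\be\le\be_2$, then $N_\be(w)\le4\cdot2^{n/3}$.
\end{lemma}

\begin{proof}
We may assume that $N(w)>0$. Let $w$ contain $m$ ones. No track contains $11$, so $m\le(n+1)/2$, and the colours $2$ and $3$ alternate along each run of zeros of $w$. Put $\ep_j=1$ if the $j$-th one has two neighbours of the same colour, and $\ep_j=0$ otherwise. A legal word with first track $w$ is determined by $\ep_1,\dots,\ep_m$ and by its first letter other than $1$. Hence $N(w)\le2^{m+1}$, which gives the first bound.

If $\be\le\be_2$, then no track contains $10101$. Suppose that $g$ gaps of $w$ equal $2$. No two of them are consecutive, so they join disjoint pairs of ones. For such a pair, $\ep_j=\ep_{j+1}=1$ would give a word $a1a1a$, which is not legal. Also $n\ge3(m-1)-g$. Therefore
\[
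N(w)\le2^{m+1}(3/4)^g\le4\cdot2^{n/3}\bigl(3\cdot2^{1/3}/4\bigr)^g\le4\cdot2^{n/3}.\qedhere
\]
\end{proof}

Near $\be_c$ these bounds exceed $h(\be)$, so there we use a rigidity property instead.

\begin{lemma}\label{lem:rigid}
Let $\be\le\be_1$, and let $\mu$ be an ergodic measure on $X_\be$. Then one of the three tracks is almost surely periodic, with all gaps equal to $3$.
\end{lemma}

\begin{proof}
Since $\de(\be)\preceq101(001)^\f$, all gaps are at least $2$, and no track has consecutive gaps $2,3,\dots,3,2$ (with any number of threes, possibly none). So after a gap $2$, the next gap other than $3$ is at least $4$. Hence each track has density at most $1/3$. The three densities add up to $1$, so each of them equals $1/3$.

Suppose that a track has, with positive probability, a gap $\ge5$, or two gaps $\ge4$ separated only by threes. By ergodicity this pattern has positive frequency. Pairing each gap $2$ with the next gap $\ge4$, we find that the mean gap exceeds $3$, which is a contradiction.

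So almost surely the gaps other than $3$ alternate between $2$ and $4$ in every track. Thus for each colour $i$ there is $c_i\in\mathbb Z/3\mathbb Z$ such that $i$ occurs exactly once in each pair of places $\{n-1,n\}$ with $n\equiv c_i$, and nowhere else.

If two of the $c_i$ coincide, the corresponding colours fill two residue classes, and the third colour fills the remaining class. Otherwise, rename each colour $i$ as $c_i$. Then $x_n\in\{n,n+1\}$ modulo $3$, and exactly one of $x_n,x_{n+1}$ equals $n+1$. It follows that $x_n-n$ is constant modulo $3$. In both cases some track has all gaps equal to $3$. By ergodicity its colour can be chosen independently of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Proposition \ref{prop:sandwich} and Lemma \ref{lem:right}, it is enough to prove $h(\be)\le h(\be-)$. Assume that $h(\be)>0$, and let $\mu$ be an ergodic measure of maximal entropy on $X_\be$. By Lemma \ref{lem:dich} and symmetry, we may assume that the first track has zero entropy and contains every prefix of $\de(\be)$. Conditioning on this track gives
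\begin{equation}\label{eq:fibre}
h(\be)=h_\mu\le\limsup_{n\to\f}\frac1n\log\max_{|w|=n}N(w).
\end{equation}
We now combine \eqref{eq:sub}, \eqref{eq:fibre} and Lemmas \ref{lem:values} and \ref{lem:fill}.
\begin{itemize}
\item If $\be>\ph$, then $h(\be)\le\log2=h(\ph)\le h(\be-)$.
\item If $\be_2<\be\le\ph$, then $h(\be)\le\frac12\log2<h(\be_2)\le h(\be-)$.
\item If $\be_1<\be\le\be_2$, then $h(\be)\le\frac13\log2\le h(\be_1)\le h(\be-)$.
\end{itemize}
Finally let $\be\le\be_1$. If $\de(\be)$ begins with $100$, then any three consecutive colours are distinct and $X_\be$ is finite. So $\de(\be)$ begins with $101$. The first track then contains $101$, and it is not the periodic track of Lemma \ref{lem:rigid}. Two different tracks therefore have zero entropy. They determine the third, so $h_\mu=0$, contrary to our assumption.
\end{proof}

\section{Proof of Theorem \ref{th:B}}\label{sec:B}

\begin{lemma}\label{lem:block}
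If $t$ is a blocking word and $\be\in I_t$, then $X_\be=Z_t$.
\end{lemma}

\begin{proof}
The inclusion $Z_t\subseteq X_\be$ holds because $\de(\be)$ begins with $t$. Conversely, let $x\in X_\be$. Since $\de(\be)$ begins with $(10)^k0$, no track of $x$ contains $11$ or $(10)^k1$. If a track contained $0^{2k+1}$, the other two colours would alternate in these places, and one of their tracks would contain $(10)^k1$. Hence no track contains $t$. Every block of length $|t|$ in a track is $\preceq t$, so it is $\prec t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
If $\be<\ph$, then $\de(\be)\prec(10)^\f$, so $\de(\be)$ begins with $(10)^k0$ for some $k\ge1$. By Theorem \ref{th:known}, for almost every $\be$ the sequence $\de(\be)$ contains arbitrarily long runs of zeros. Some prefix of it is then a blocking word.

The sets $I_t$ are intervals because $\be\mapsto\de(\be)$ is increasing, and they have only countably many endpoints. So their interiors cover almost all of $(1,\ph)$. The remaining claims follow from Lemma \ref{lem:block}, Theorem \ref{th:A}, the equality $h(\ph)=\log2$, and the equality $\dim_H\Ut_{\be_c}=0$ from \cite{KL20}.
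\end{proof}

\section{Proof of Theorem \ref{th:C}}\label{sec:C}

In this section $\be>\ph$, so that $\de_1=\de_2=1$. A track without $11$ is then always allowed, and its depth equals its last digit. In particular, any word of $\Sigma_\be$ is the first track of a legal word: fill its zeros alternately with the colours $2$ and $3$. Thus $N(w)\ge1$ for every word $w$ of $\Sigma_\be$.

Given $R\ge1$, call a legal word \emph{$R$-good} if its state is a permutation of $(k,0,0)$ with $\de_{k+1}\cdots\de_{k+R}\ne0^R$. The empty word is $R$-good. Let $G_m(\be)$ be the set of $R$-good words of length $m$.

\begin{lemma}\label{lem:connect}
If $u$ is $R$-good and $v$ is a non-empty legal word, then there is a word $c$ of length $R$ such that $ucv$ is legal and has the same state as $v$. Moreover, $h(\be)>\log2$.
\end{lemma}

\begin{proof}
Say $u$ has state $(k,0,0)$. Let $c$ alternate between $2$ and $3$, with its last letter different from the first letter of $v$. While $c$ is read, the first depth drops to $0$ and the other two stay at most $1$. So $uc$ has state $(0,1,0)$ or $(0,0,1)$. Since $\de_2=1$, appending the first letter of $v$ gives the state of that letter alone. This proves the first claim.

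The three permutations of $(1,0,0)$, with the transitions between them, form a graph of spectral radius $2$. From $(1,0,0)$ one can also read the colour $1$, and then return to these three states along a long alternating word. Adding this path gives a strictly larger strongly connected finite graph. By the Perron--Frobenius theorem its spectral radius exceeds $2$. Distinct paths from a given vertex spell distinct legal words, so $h(\be)>\log2$.
\end{proof}

\begin{lemma}\label{lem:count}
For each $\be_0>\ph$ there are $R,K\ge1$ such that, for all $\be\in[\be_0,2]$ and $n\ge0$,
\[
\#L_n(\be)\le Ke^{nh(\be)}\qquad\text{and}\qquad\sum_{m\ge0}\#G_m(\be)e^{-mh(\be)}=\f.
\]
\end{lemma}

\begin{proof}
Choose $R$ such that $\rho:=2(3/2)^{1/(R+1)}<e^{h(\be_0)}$, and write $h=h(\be)$. By Lemma \ref{lem:connect}, any sequence of words from $G_m$ can be joined, by words of length $R$, into a point of $X_\be$. Hence
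\begin{equation}\label{eq:G}
\#G_m\le e^{(m+R)h}\le3^Re^{mh}.
\end{equation}

Call a state \emph{free} if all three colours can be appended to it. Consider a legal word of length $n$ whose longest $R$-good prefix has length $m$. Suppose that its prefix of length $j$ has a free state, where $m\le j<n$. The next state is a permutation of some $(k,0,0)$, and it is not $R$-good. So $\de_{k+1}\cdots\de_{k+R}=0^R$, and the colour just read is forbidden during the next $R$ steps. Thus, from time $m$ on, free states are at least $R+1$ steps apart.

At any other state there are at most two choices. If we choose each new letter uniformly among the allowed ones, each continuation of the above kind therefore has probability at least $\frac23\rho^{-(n-m)}$. It follows that
\begin{equation}\label{eq:L}
e^{nh}\le\#L_n\le\frac32\sum_{m=0}^n\#G_m\,\rho^{n-m}.
\end{equation}
Since $\rho e^{-h}\le\rho e^{-h(\be_0)}<1$, the first claim follows from \eqref{eq:G} and \eqref{eq:L}. For the second, divide \eqref{eq:L} by $e^{nh}$ and sum over $n$.
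\end{proof}

\begin{proposition}\label{prop:strict}
The function $h$ is strictly increasing on $[\ph,2]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:connect} we need only consider $\ph<\be'<\be$. Suppose that $h(\be')=h(\be)=h$, and take $R,K$ from Lemma \ref{lem:count} with $\be_0=\be'$. Let $p$ be the first place where $\de(\be')$ and $\de(\be)$ differ, and put $w=\de(\be)|_p$. This word begins and ends with $1$, and it is not a word of $\Sigma_{\be'}$. Fill its zeros alternately with $2$ and $3$. We get a word $W$ which is legal for $\be$ and has state $(p,0,0)$. It is $R'$-good for some $R'$.

Let $u\in G_m(\be')$. Append a word $a$ of length $p$ which alternates between two colours of depth $0$ and does not end in the colour $1$. Then $ua$ is legal for $\be'$, so its tracks do not contain $w$. Its depths with respect to $\be$ are therefore less than $p$, and they can be read off from $a$. Hence its state for $\be$ is $(0,1,0)$ or $(0,0,1)$. So $uaW$ is legal for $\be$, with state $(p,0,0)$.

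By Lemma \ref{lem:connect}, each $v\in L_{n-m}(\be')$ now gives a word $uaWcv\in L_{n+2p+R'}(\be)$. The first occurrence of $w$ in any of its tracks ends inside $W$. So the word determines $m$ up to $p$ possibilities, and $m$ then determines $u$ and $v$. Consequently
\[
Ke^{(n+2p+R')h}\ge\#L_{n+2p+R'}(\be)\ge\frac1p\sum_{m=0}^n\#G_m(\be')e^{(n-m)h}.
\]
As $n\to\f$, this contradicts the divergence in Lemma \ref{lem:count}.
\end{proof}

The next lemma is a quantitative form of Lemma \ref{lem:block}. It bounds the change of entropy by the frequency with which a prefix of $\de(\be)$ appears in a track.

\begin{lemma}\label{lem:incr}
For each $\be_0>\ph$ there is $C$ with the following property. If $\be_0\le\be'<\be$ and $\de(\be')|_n=\de(\be)|_n=w$, then
\[
h(\be)-h(\be')\le C\,N_\be(w)e^{-nh(\be)}.
\]
\end{lemma}

\begin{proof}
Write $h=h(\be)$ and $P=N_\be(w)e^{-nh}$, and put $M=\lfloor1/(6K^2P)\rfloor$. If $M=0$, then $h-h(\be')\le\log3\le6K^2P\log3$.

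Suppose that $M\ge1$. By Lemma \ref{lem:count}, the number of words in $L_M(\be)$ which contain $w$ in some track is at most $3MK^2Pe^{Mh}\le e^{Mh}/2$. The other words belong to $L_M(\be')$ by Lemma \ref{lem:avoid}. Hence $e^{Mh}/2\le Ke^{Mh(\be')}$, and
\[
h-h(\be')\le\frac{\log(2K)}M\le12K^2\log(2K)\,P.\qedhere
\]
\end{proof}

The relevant scale in the parameter is $\be^{-n}$. So we want $N(\de|_n)e^{-nh}$ to be much smaller than $\be^{-n}$ for typical $\be$. We first find a periodic word with this property.

\begin{lemma}\label{lem:rare}
For each $\be\in(\ph,2)$ there are a binary word $u$ and $c>0$ such that $\nu_\be[u^k]\ge c\be^{-k|u|}$ for all $k$, and
\[
\limsup_{k\to\f}N_\be(u^k)^{1/(k|u|)}<e^{h(\be)}/\be.
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:values}, together with the bounds $\be_4<1.79$ and $\be_5<1.84$.

Case I. $\be\le\be_3$. Take $u=0$. The words counted by $N(0^k)$ use two colours, and their tracks avoid $111$ and $1101$. Their runs have length $1$ or $2$. Apart from the last one, no run of length $1$ follows a run of length $2$. So $N(0^k)=O(k)$, while $e^{h(\be)}/\be>2/\be>1$.

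Case II. $\be_3<\be\le\be_4$. Take $u=0$ again. The tracks now avoid $111$, $11011$ and $110101$. After the first run of length $2$, and apart from a bounded final part, the run lengths form a concatenation of the blocks $(2)$ and $(1,1,2)$. These blocks occupy $2$ and $4$ places. So the growth rate of $N(0^k)$ is at most $\sqrt\ph<1.28<2.48/1.79$.

Case III. $\be_4<\be\le\be_5$. Take $u=10$. Then $N(u^k)\le2^k$, and $\sqrt2<2.61/1.84$.

Case IV. $\be_5<\be<2$. Take $u=110$. Then $N(u^k)\le2^k$, and $2^{1/3}<2.61/2$.

It remains to bound the measure. For $u=0$ the cylinder $[u^k]$ corresponds to the interval $[0,\be^{-k})$. In the last two cases, all shifts of $u^\f$ are $\prec\de(\be)$, so $u^k0^\f$ and $u^\f$ are greedy expansions. The cylinder then corresponds to an interval containing their values, which differ by $\be^{-k|u|}\pi_\be(u^\f)$. Now apply Theorem \ref{th:known}.
\end{proof}

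\begin{lemma}\label{lem:gap}
If $\be\in(\ph,2)$ and $\de(\be)$ is generic for $\nu_\be$, then
\[
\limsup_{n\to\f}\frac1n\log N_\be(\de(\be)|_n)<h(\be)-\log\be.
\]
\end{lemma}

\begin{proof}
Write $h=h(\be)$ and $\nu=\nu_\be$. By \eqref{eq:sub} and Kingman's subadditive ergodic theorem, for $\nu$-almost every $z$,
\[
\frac1n\log N(z|_n)\longrightarrow\Lambda:=\inf_{k\ge1}\frac1k\int\log N(y|_k)\,d\nu(y).
\]
Cut $\de|_n$ into blocks of length $k$, and average over the $k$ possible offsets. Using \eqref{eq:sub} we get
\[
\log N(\de|_n)\le\frac1k\sum_{i=0}^{n-k}\log N(\de_{i+1}\cdots\de_{i+k})+2k\log2.
\]
Since $\de$ is generic, the upper limit in the statement is at most $\Lambda$. We will show that $\Lambda+\log\be<h$.

Let $D=u^k$ be as in Lemma \ref{lem:rare}, and put $\eta=\nu[D]/(2|D|)$. By that lemma we can fix $k$ so large that
\begin{equation}\label{eq:half}
\frac{eK\,N(D)e^{-|D|h}}{\eta}\le\frac12,
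\end{equation}
where $K$ comes from Lemma \ref{lem:count}.

Fix $\ep>0$ and put $j=\lceil\eta n\rceil$. Let $\mathcal W_n$ be the set of words $w$ of length $n$ which contain $j$ disjoint copies of $D$ and satisfy $N(w)\ge e^{n(\Lambda-\ep)}$. By the theorems of Birkhoff and Kingman, the $\nu$-measure of $\mathcal W_n$ tends to $1$. Each cylinder of length $n$ has measure $O(\be^{-n})$. So $\#\mathcal W_n\ge c'\be^n$ for some $c'>0$ and all large $n$.

Now count the legal words whose first track lies in $\mathcal W_n$. Choose the positions of the $j$ copies of $D$, then the colours on these copies, and then the $j+1$ remaining pieces. By Lemma \ref{lem:count}, the bound $\binom nj\le(e/\eta)^j$ and \eqref{eq:half},
\[
c'\be^ne^{n(\Lambda-\ep)}\le\sum_{w\in\mathcal W_n}N(w)\le\binom njN(D)^jK^{j+1}e^{(n-j|D|)h}\le Ke^{nh}2^{-\eta n}.
\]
Letting $n\to\f$ and then $\ep\to0$ gives $\Lambda+\log\be\le h-\eta\log2$.
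\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Strict monotonicity is Proposition \ref{prop:strict}. By Lebesgue's differentiation theorem for monotone functions and Theorem \ref{th:known}, for almost every $\be\in(\ph,2)$ the derivative $h'(\be)$ exists and $\de=\de(\be)$ is generic for $\nu_\be$. Fix such a $\be$ and some $\be_0\in(\ph,\be)$.

There are infinitely many $n$ with $\de_{n+1}=1$. For these $n$ we have $\sum_{i\le n}\de_i\be^{-i}<1-\be^{-n-1}$. Put $\gamma_n=\be-\be^{-n-1}/3$, which exceeds $\be_0$ when $n$ is large. On $[\ph,2]$ the derivative of $t\mapsto\sum_{i\le n}\de_it^{-i}$ has modulus at most $(\ph-1)^{-2}<3$. Hence $\sum_{i\le n}\de_i\gamma_n^{-i}<1$, and $\de(\gamma_n)|_n=\de|_n$ by Lemma \ref{lem:basic}(iii). Lemmas \ref{lem:incr} and \ref{lem:gap} now give
\[
0\le\frac{h(\be)-h(\gamma_n)}{\be-\gamma_n}\le3C\be^{n+1}N_\be(\de|_n)e^{-nh(\be)}\longrightarrow0.
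\]
Therefore $h'(\be)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Put $F(\be)=h(\be)/\log\be$. It is continuous by Theorem \ref{th:A}. On $(\be_c,2)$ we have $h>0$ everywhere and $h'=0$ almost everywhere, so $F'<0$ almost everywhere. In particular, $F$ is not non-decreasing on any subinterval of $[\ph,2]$.

If $F$ were non-increasing on such an interval, then for $\be'<\be$ in it we would have
\[
0\le h(\be)-h(\be')\le F(\be')(\log\be-\log\be').
\]
So $h$ would be Lipschitz there. Since $h'=0$ almost everywhere, $h$ would be constant on the interval, contrary to Theorem \ref{th:C}.
\end{proof}

\section{Explicit formulae for the dimension of $\Ut_\be$}\label{sec:ex}

The first part of the staircase is a rescaled copy of the whole one-dimensional staircase. For $q\in(1,2]$ let $h_1(q)$ be the entropy of
\[
V_q=\{b\in\{0,1\}^{\mathbb N}:b,\overline b\in\Sigma_q\}.
\]
By \cite{KKL,AK}, the set of numbers with a unique $q$-expansion has dimension $h_1(q)/\log q$. Let $\theta$ be the substitution $1\mapsto100$, $0\mapsto010$, which preserves the lexicographic order.

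\begin{theorem}\label{th:ren}
For each $q\in(1,2]$ there is a base $\Phi(q)\le\Phi(2)=\be_1$ with $\de(\Phi(q))=10\,\theta(\de(q))$, and
\[
h(\Phi(q))=\tfrac13h_1(q).
\]
\end{theorem}

\begin{proof}
A shift of $\theta(b)$ which begins with $1$ either begins with $100$, or equals $10\,\theta(\si^jb)$ for some $j$ with $b_j=0$. The sequence $10\,\theta(\de(q))$ begins with $101$. Taking $b=\de(q)$, we see that it dominates all its shifts, so $\Phi(q)$ exists. For general $b$ the same observation gives
\begin{equation}\label{eq:ren}
\theta(b)\in\Sigma_{\Phi(q)}\iff\si^jb\preceq\de(q)\text{ whenever }b_j=0.
\end{equation}

Replace each $1$ in $b$ by $123$ and each $0$ by $213$. The resulting sequence has the tracks $\theta(b)$, $\theta(\overline b)$ and $(001)^\f$. By \eqref{eq:ren} it lies in $X_{\Phi(q)}$ if $b\in V_q$. So $h(\Phi(q))\ge h_1(q)/3$.

Conversely, take an ergodic measure on $X_{\Phi(q)}$. By Lemma \ref{lem:rigid}, almost every two-sided sequence comes in this way from some two-sided $b$, up to a shift and a permutation of the colours. By recurrence, either $b$ is constant or both digits occur infinitely often in its past. In the second case, \eqref{eq:ren} and Lemma \ref{lem:basic}(iv) show that every tail of $b$ lies in $V_q$. So the measure has entropy at most $h_1(q)/3$.
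\end{proof}

At the Komornik--Loreti constant, $10\,\theta(\de(q))=101001000101\cdots$ is the expansion of $\be_c$ found in \cite{KL20}. Since $h$ is monotone, each admissible interval of \cite{KL15} now yields an explicit formula in the plane.

\begin{corollary}\label{cor:ex}
Let $[q_L,q_U]$ be the admissible interval generated by a binary block $a_1\cdots a_p$ in the sense of \cite{KL15}. Let $Y$ be the subshift of binary sequences whose blocks of length $p$ lie between $\overline{a_1\cdots a_p}$ and $a_1\cdots a_p$, inclusive. Then
\[
\dim_H\Ut_\be=\frac{h_{\rm top}(Y)}{3\log\be}\qquad\text{for all }\be\in[\Phi(q_L),\Phi(q_U)].
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 2.6]{KL15} we have $h_1(q_L)=h_1(q_U)=h_{\rm top}(Y)$. Apply Theorems \ref{th:ren} and \ref{th:A}.
\end{proof}

\begin{example}
For the block $110$, the subshift $Y$ forbids $000$ and $111$. So Corollary \ref{cor:ex} gives $\dim_H\Ut_\be=\log\ph/(3\log\be)$ on an interval whose left endpoint has the expansion $(101001000)^\f$.

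For an example above $\be_1$, take the blocking word $t=10101\,0^7$. The tracks of points of $Z_t$ are exactly restricted to avoid $11$ and $10101$, so $Z_t=X_{\be_2}$. Hence $\dim_H\Ut_\be=\log\ph/\log\be$ for all $\be\in I_t$.
\end{example}

\end{document}
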